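\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\G}{\mathcal G}
\newcommand{\R}{\mathcal R}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Ver}{\mathrm{Ver}}
\newcommand{\Ha}{\mathrm{Ha}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sym}{\operatorname{sym}}

\begin{document}

\title[Genuine cusp forms of weight three]{Infinitely many genuine cusp forms of weight three on $\mathbf{GL(2)}$ over CM fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

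There are three standard sources of cohomological cusp forms on GL$(2)$ over a CM field: Hecke characters, Hilbert modular forms, and abelian varieties. A form is called \emph{genuine} if it is not dihedral and is not twist equivalent to its transform by the complex conjugation of the field. This excludes the first two sources. The third gives an abundance of genuine forms, by the potential modularity of elliptic curves (\cite{ACC}), but all of these have parallel weight $2$. Are there infinitely many essentially different genuine forms of higher weight?

Such forms are hard to come by. Their motives cannot move in families, because of Griffiths transversality, and there is no discrete series with which to count them. As Boxer, Calegari, Gee, Newton and Thorne point out (\cite{BCGNT}, section 1.1), the existence of even one example, over any CM field, was established only by a computation, reported by Calegari and Mazur (\cite{CM}, Lemma 8.11). Further examples over imaginary quadratic fields were found by machine in \cite{FGT} and \cite{RS}. The latter paper examines $4986$ spaces of level one and finds genuine forms in $29$ of them. To our knowledge, only finitely many examples of weight greater than $2$ were known, up to twisting and base change.

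We show here that there are infinitely many of parallel weight $3$ (Theorem A). The CM field varies, so one has to make sure that the examples are not all obtained from a finite list by base change. We prove that the fields to which they could possibly descend have degree tending to infinity, and that the same is true of their Hecke fields. There is a corresponding statement for GL$(n)$ (Theorem B). We do not treat weights above $3$, and we prove no infinitude over a fixed field.

The forms come from explicit motives of rank two over cyclotomic fields (Theorem C), to which we apply the potential automorphy theorem of \cite{BCGNT}. The motives are cut out of a Kummer tower of elliptic surfaces over $X_1(7)$. Cyclic base changes of an elliptic surface were used by van Geemen and Top (\cite{vGT}) to make non-selfdual motives of rank three. Closer still is the work of Atkin, Li and Long (\cite{ALL}) and of Li, Liu and Long (\cite{LLL}), who split Scholl's representations (\cite{Sc}) for a Kummer tower of level $5$ into two-dimensional pieces. Those pieces are conjugate selfdual up to twist. At level $7$ we also have a diamond operator of order $3$, and it can be used to break this symmetry.

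The main difficulty is to prove that no hidden symmetry remains, for infinitely many motives at once and over all finite extensions. We do this at the single prime $13$. The primes above $13$ in our cyclotomic fields are indexed by integers $a$, and the motive turns out to be ordinary at such a prime exactly when the expansion of $a$ in base $13$ has no digit $7$ (Theorem D). Complex conjugation replaces each digit $d$ by $12-d$, so it does not preserve ordinariness. Moreover, the ordinary primes make up a positive but exponentially small proportion of the primes above $13$. Everything follows from these two facts. Congruences between Frobenius traces and coefficients of Hasse invariants are classical; see \cite{SB} for elliptic surfaces.

\section{The main theorem}

Number fields will be subfields of $\overline\Q\subset\C$. We write $\G_F$ for ${\rm Gal}(\overline\Q/F)$ and $c$ for complex conjugation. A \emph{cusp form} on GL$(n)/F$ is an irreducible cuspidal automorphic representation. A regular algebraic cusp form on GL$(2)/F$ has \emph{parallel weight $k$} if the corresponding coefficient system is a twist of $\bigotimes_{\tau:F\to\C}\sym^{k-2}\C^2$.

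We first say what we mean by essentially different. A \emph{datum} $A$ over $F$ assigns a semisimple conjugacy class $A_v$ in ${\rm PGL}(n,\C)$ to almost every prime $v$ of $F$. The Satake parameters of a cusp form give a datum, which does not change under twisting. One restricts $A$ to a finite extension $L/F$ by putting $A_w=A_v^{f(w/v)}$, where $f(w/v)$ is the residue degree. Two data, possibly over different fields, are \emph{equivalent} if their restrictions to some common finite extension agree almost everywhere.

For $\sigma\in\G_\Q$, define $A^\sigma$ over $\sigma F$ by $(A^\sigma)_{\sigma v}=A_v$. Then
$$
\Sigma(A)=\{\sigma\in\G_\Q : A^\sigma \text{ is equivalent to } A\}
$$
is a subgroup containing $\G_F$. We call its fixed field $k(A)$ the \emph{field of moduli}. It depends only on the equivalence class of $A$. For a cusp form $\pi$ we denote it by $k(\pi)$. If $\pi$ is a twist of a base change, even a weak one, from a subfield $F_0$, then $k(\pi)\subset F_0$. If $\pi^c$ is a twist of $\pi$, then $c$ fixes $k(\pi)$.

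\begin{main}\label{A}
Let $m$ be a positive integer not divisible by $4$, and put $N=13^m-1$. There exist a CM field $F\supset\Q(\mu_N)$ and a regular algebraic cusp form $\pi$ on ${\rm GL}(2)/F$, of parallel weight $3$, with the following properties:

\textnormal{(a)} $\pi$ is genuine.

\textnormal{(b)} $k(\pi)$ is an imaginary subfield of $\Q(\mu_N)$, and
$$
[k(\pi):\Q]\ \geq\ \varphi(N)/12^m .
$$

\textnormal{(c)} A number field which contains almost all the Hecke polynomials of some twist of $\pi$ has degree at least $\varphi(N)/(2\cdot 12^m)$.

In particular, the genuine cusp forms of parallel weight $3$ over CM fields fall into infinitely many equivalence classes.
\end{main}

The last assertion follows from (b), since $\varphi(N)\gg N/\log\log N$. The degree of $k(\pi)$ is also unchanged when one conjugates the base field or the coefficients, so the classes remain infinite in number after these identifications.

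\begin{main}\label{B}
Let $m,N$ be as above, and let $n\geq2$. There is a regular algebraic cusp form $\Pi$ on ${\rm GL}(n)$ over a CM field whose Galois representations have Hodge--Tate weights $\{0,2,\dots,2n-2\}$ and are irreducible on every open subgroup, such that $\Pi^c$ is not a twist of $\Pi^\vee$, and $[k(\Pi):\Q]\geq\varphi(N)/12^m$.
\end{main}

We deduce these theorems in section 5 from Theorems \ref{C} and \ref{D}, which are stated in section 4 and proved in sections 6 through 8.

\section{Preliminaries on compatible systems}

A \emph{compatible system} $\R=\{\rho_\lambda\}$ of rank $n$ over $F$, with coefficients in a number field $M$, consists of continuous semisimple representations $\rho_\lambda:\G_F\to{\rm GL}(n,\overline M_\lambda)$, one for each prime $\lambda$ of $M$, subject to two conditions. Here $\ell$ is the residue characteristic of $\lambda$.

(i) For $v$ outside a finite set $S$ there is a polynomial $Q_v\in M[X]$ such that, whenever $v\nmid\ell$, $\rho_\lambda$ is unramified at $v$ and the geometric Frobenius $\Frob_v$ has characteristic polynomial $Q_v$. We say that $\R$ is \emph{unramified} outside $S$.

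(ii) Each $\rho_\lambda$ is de Rham above $\ell$, with labelled Hodge--Tate weights independent of $\lambda$, and almost all $\rho_\lambda$ are crystalline above $\ell$.

We normalize the weights so that $\Q_\ell(-1)$ has weight $1$, and we identify $\overline M_\lambda$ with $\C$ over $M$. The system is \emph{pure of weight $j$} if, for almost all $v$, all the conjugates of the roots of $Q_v$ have absolute value $(Nv)^{j/2}$. It is \emph{strongly irreducible} if each $\rho_\lambda$ is irreducible on every open subgroup. The polynomials $Q_v$ define a datum, so $\Sigma(\R)$ and $k(\R)$ make sense.

The only automorphic input that we need is the following.

\begin{theorem}[\cite{BCGNT}, Theorems C and 7.2.1]\label{pot}
Let $\R$ be a strongly irreducible compatible system of rank $2$ over a CM field $K$. Suppose that, for some $k\geq 2$, its Hodge--Tate weights are $\{0,k-1\}$ at every embedding. Then for each $n\geq2$ there is a finite CM extension $F/K$ such that $\sym^{n-1}\R|_{\G_F}$ is attached to a regular algebraic cusp form on ${\rm GL}(n)/F$. When $n=2$, this form has parallel weight $k$.
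\end{theorem}

Fix once and for all a valuation $\nu$ of $\overline\Q$ with $\nu(13)=1$. Suppose that $\R$ is unramified above $13$. Let $w$ be a place of $\overline\Q$ above $13$, and let $v$ be the prime of $F$ below it, of norm $13^e$. Define the \emph{slope}
$$
s_\R(w)=\frac1e\max_{\alpha,\beta}\,\nu(\alpha/\beta),
$$
where $\alpha,\beta$ run over the roots of $Q_v$. Note that $\nu$ stays fixed while $w$ varies. The function $s_\R$ does not change when $\R$ is restricted to a finite extension of $F$.

\begin{lemma}\label{slope}
If $\sigma\in\Sigma(\R)$, then $s_\R(\sigma w)=s_\R(w)$ for all $w$.
\end{lemma}

\begin{proof}
Choose $\lambda\nmid13$ and put $\varrho=\rho_\lambda\otimes\rho_\lambda^\vee$. By hypothesis there is a finite Galois extension $L/\Q$ containing $F$ such that $\varrho(x)$ and $\varrho(\sigma x\sigma^{-1})$ have the same characteristic polynomial when $x\in\G_L$ is a Frobenius element at almost any prime. By Tchebotarev's theorem and continuity, this holds for all $x\in\G_L$. Take for $x$ a Frobenius element at $w$, so that $\sigma x\sigma^{-1}$ is one at $\sigma w$. The two residue degrees in $L$ are equal, and the eigenvalues of $\varrho$ are the ratios $\alpha/\beta$. The lemma follows.
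\end{proof}

\begin{lemma}\label{irr}
Let $\R$ be pure and of rank $2$. If $c\notin\Sigma(\R)$, then $\R$ is strongly irreducible.
\end{lemma}

\begin{proof}
Suppose that some $\rho_\lambda$ is reducible on $\G_L$, where we may take $L/\Q$ Galois. Its two constituents are de Rham characters, so they come from algebraic Hecke characters $\mu_1,\mu_2$ of $L$ (\cite{Se}, Chapter III). Let $(n_\tau)_{\tau:L\to\C}$ be the infinity type of $\mu=\mu_1/\mu_2$. By purity $\mu$ has weight zero, that is, $n_\tau+n_{c\tau}=0$. By Weil (\cite{We}), $n_\tau$ depends only on the restriction of $\tau$ to the largest CM or totally real subfield of $L$. On that subfield $c\tau=\tau c$. Hence $n_\tau+n_{\tau c}=0$, and $\mu\cdot(\mu\circ c)$ has finite order.

Over the extension cut out by this character, the ratios of the Frobenius eigenvalues of $\R$ and of $\R^c$ are inverse to each other. They therefore define the same classes in ${\rm PGL}(2,\C)$, and $c\in\Sigma(\R)$.
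\end{proof}

\section{A tower of elliptic surfaces over $X_1(7)$}

The universal elliptic curve with a point $P$ of order $7$ is (\cite{Ku})
$$
E_z:\quad y^2+(1+z-z^2)xy+z^2(1-z)y=x^3+z^2(1-z)x^2,\qquad P=(0,0).
$$
Let $\eta=\eta_z$ be the standard invariant differential of this equation, and put
$$
C(z)=z^3-8z^2+5z+1,\qquad t=\frac{C(z)}{z(z-1)} .
$$
The usual invariants of the equation satisfy
\begin{equation}\label{inv}
\Delta=z^8(z-1)^8\,t,\qquad c_4^3=z^8(z-1)^8\,(t^2+13t+49)(t^2+5t+1)^3 .
\end{equation}
This formula and the next are checked in the Appendix. The curve $Y=Y_1(7)$ is the inverse image of $\mathbb G_m$ under $t$. Its six cusps are the roots of $C$, where $t$ has simple zeros, and the points $0,1,\infty$, where $t$ has simple poles. They remain distinct modulo every prime other than $7$, as $C$ has discriminant $7^4$, $C(0)=1$ and $C(1)=-1$. The family has multiplicative reduction at each cusp.

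The operator $(E,P)\mapsto(E,2P)$ defines an automorphism $g$ of order $3$ of the total space of the family, over $\Z[1/7]$. One has
\begin{equation}\label{diamond}
gz=1-1/z,\qquad g^*\eta=z^2\eta,\qquad t\circ g=t .
\end{equation}
Put $D=\langle g\rangle$. Then $t:Y\to\mathbb G_m$ is the quotient by $D$. Let $\omega\in\overline\Q$ be the cube root of unity such that
$$
\omega\equiv3\pmod\nu .
$$
The fixed points of $g$ on $Y$ are $-\omega$ and $-\omega^2$.

Now let $N$ be a positive multiple of $6$, and put $K=\Q(\mu_N)$. For $a$ prime to $N$, let $\sigma_a\in{\rm Gal}(K/\Q)$ be the automorphism which raises $\mu_N$ to the power $a$. Let $Y_N\to Y$ be the finite \'etale cover
$$
r^N=t(z).
$$
It is totally ramified at each cusp. Let $X_N$ be its smooth completion over $K$, and let $S_N\to X_N$ be the minimal elliptic surface extending the pullback of $E$. The group $\Lambda=D\times\mu_N$ acts on $S_N$, and $(\gamma,\xi)$ acts on the base by $(z,r)\mapsto(\gamma z,\xi r)$. Define a character $\theta$ of $\Lambda$ by
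$$
\theta(\gamma,\xi)=\psi(\gamma)\,\xi^{-1},\qquad\psi(g)=\omega^2 .
$$

For a prime $\lambda$ of $K$, let $V$ be the lisse $\overline K_\lambda$-sheaf on $Y_N$ formed by the groups $H^1(E_z)$, and put $W=H^1_c(Y_{N,\overline\Q},V)$. Let $W^\theta$ be the subspace on which $\delta^*=\theta(\delta)$ for all $\delta\in\Lambda$. We denote by $\rho_\lambda$ the semisimplification of the action of $\G_K$ on $W^\theta$.

\begin{main}\label{C}
The $\rho_\lambda$ form a compatible system $\R_N$ of rank $2$ over $K$, with coefficients in $K$, unramified outside $7N$. Moreover:

\textnormal{(a)} $\R_N$ occurs in $H^2(S_N)$, is pure of weight $2$, and has Hodge--Tate weights $\{0,2\}$ at every embedding.

\textnormal{(b)} For $v\nmid7N$, the number $Q_v(0)/(Nv)^2$ is a root of unity.

\textnormal{(c)} If $b$ is prime to $N$ and $b\equiv1\pmod3$, then $Q_{\sigma_bv}=\sigma_b(Q_v)$ for all $v\nmid 7N$.
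\end{main}

\emph{Remark.} Complex conjugation inverts the action of $\mu_N$ and commutes with that of $D$, whereas duality inverts both characters. This is why $\R_N$ has no evident polarization.

\medskip

Define elements $h_0,\dots,h_{12}$ of $\F_{13}$ by the table
$$
\begin{array}{c|ccccccccccccc}
d&0&1&2&3&4&5&6&7&8&9&10&11&12\\ \hline
h_d&12&4&12&3&1&6&4&0&4&3&8&5&1
\end{array}
$$

\begin{main}\label{D}
Let $N=13^m-1$, and let $v_0$ be the prime of $K$ defined by $\nu$. Let $0<a<N$ be prime to $N$, and write $a=\sum_{i=0}^{m-1}a_i13^i$ with $0\leq a_i\leq12$. Then the trace of Frobenius of $\R_N$ at $\sigma_av_0$ is $\nu$-integral, and it is congruent modulo $\nu$ to
$$
h_{a_0}h_{a_1}\cdots h_{a_{m-1}} .
$$
In particular, it is a $\nu$-adic unit if and only if no digit $a_i$ equals $7$.
\end{main}

\section{Proof of Theorems A, B modulo Theorems C, D}

Let $N=13^m-1$ with $4\nmid m$. Then $N$ is divisible by $12$. It is prime to $5$, since $13$ has order $4$ modulo $5$. Put $\R=\R_N$, and identify ${\rm Gal}(K/\Q)$ with $U=(\Z/N)^\times$. Every prime of $K$ above $13$ has norm $13^m$.

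Let $s(a)$ be the value of $s_\R$ at the places above $\sigma_av_0$. By Theorem \ref{C}(b) and Theorem \ref{D}, the two roots of $Q_{\sigma_av_0}$ are $\nu$-integral, and their valuations add up to $2m$. So $s(a)=2$ if and only if one of the roots is a unit, which happens if and only if their sum is a unit. Hence
$$
O:=\{a\in U: s(a)=2\}=\{a\in U: a\text{ has no digit }7\}.
$$
The number $5$ has digits $5,0,\dots,0$, and $N-5$ has digits $7,12,\dots,12$. Thus
\begin{equation}\label{ord}
5\in O,\qquad -5\notin O,\qquad |O|\leq12^m .
\end{equation}
Let $U_0$ be the image of $\Sigma(\R)$ in $U$. By Lemma \ref{slope}, the coset $5U_0$ is contained in $O$. It follows that
\begin{equation}\label{stab}
-1\notin U_0,\qquad |U_0|\leq12^m .
\end{equation}
In particular $c\notin\Sigma(\R)$, and $\R$ is strongly irreducible by Lemma \ref{irr}.

\begin{proof}[Proof of Theorem \ref{A}]
Theorem \ref{pot} gives a CM field $F\supset K$ and a cusp form $\pi$ of parallel weight $3$ attached to $\R|_{\G_F}$. The data of $\pi$ and $\R$ are equivalent, so $k(\pi)$ is the fixed field of $U_0$. Part (b) is now a restatement of \eqref{stab}.

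As $c$ does not fix $k(\pi)$, the form $\pi^c$ is not a twist of $\pi$. If $\pi$ had a quadratic self-twist, so would $\rho_\lambda|_{\G_F}$, which would then be reducible on a subgroup of index $2$. This proves (a).

For (c), note that a field as in the statement contains the adjoint traces $\alpha/\beta+1+\beta/\alpha$ of $\pi$ at almost all primes. These lie in $K$, so it is enough to bound the degree of a subfield $M\subset K$ containing them. Let $L/\Q$ be a finite Galois extension containing $F$. The adjoint traces of $\R$ at almost all primes $w$ of $L$ lie in $M$, being integral polynomials in those over $F$. Suppose that $\sigma\in\G_\Q$ fixes $M(\omega)$. By Theorem \ref{C}(c), the adjoint trace at $\sigma w$ is the image under $\sigma$ of the one at $w$, so the two are equal. The adjoint trace determines a semisimple class in ${\rm PGL}(2,\C)$, and so $\sigma\in\Sigma(\R)$. Hence $k(\pi)\subset M(\omega)$, and (c) follows from (b).
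\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $\Pi$ be the cusp form attached to a restriction of $\R'=\sym^{n-1}\R$ by Theorem \ref{pot}. By strong irreducibility, the Zariski closure of the image of $\rho_\lambda$ contains ${\rm SL}(2)$. So $\R'$ is strongly irreducible, and it has the stated weights. We have $s_{\R'}=(n-1)s_\R$. Lemma \ref{slope} and \eqref{ord} therefore show that \eqref{stab} holds for the image of $\Sigma(\R')$ as well. This gives the bound on $k(\Pi)$ and shows that $\Pi^c$ is not equivalent to $\Pi$. Since $\Pi$ and $\Pi^\vee$ have the same datum, $\Pi^c$ is not a twist of $\Pi^\vee$.
\end{proof}

\section{Proof of Theorem C}

\emph{Step 1: $W^\theta$ has dimension $2$.}

We may work over $\C$. The curve $Y_N$ is connected and affine, and the monodromy of $V$ is a subgroup of finite index in ${\rm SL}(2,\Z)$. Hence $H^0_c(Y_N,V)=H^2_c(Y_N,V)=0$.

Let $\mathcal F$ be the $\theta$-part of the direct image of $V$ under the quotient map $Y_N\to Y_N/\Lambda=\mathbb G_m$. The group $\Lambda$ acts freely except above the two points $t(-\omega)$ and $t(-\omega^2)$, so $\mathcal F$ is a local system of rank $2$ away from them. At a point with $z=-\omega^{\pm1}$ the stabilizer is $D$. By \eqref{diamond}, $g$ acts there on $H^1(E_z)$ with eigenvalues $\omega$ and $\omega^2$. The two remaining stalks of $\mathcal F$ thus have dimension $1$. Since $\mathbb G_m$ with two points removed has Euler characteristic $-2$, we get
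$$
-\dim W^\theta=\chi_c(\mathbb G_m,\mathcal F)=2\cdot(-2)+1+1=-2 .
$$

\emph{Step 2: $W^\theta$ occurs in $H^2(S_N)$.}

Let $j:Y_N\to X_N$ be the inclusion. The map $W\to H^1(X_N,j_*V)$ is surjective, and its kernel is a quotient of the sum of the stalks of $j_*V$ at the cusps. The local monodromy at a cusp of $Y$ is unipotent, so it has the same invariants as its $N$-th power. These stalks are therefore pulled back from $X_1(7)$. As $\mu_N$ fixes each cusp, it acts trivially on the kernel. Hence $W^\theta=H^1(X_N,j_*V)^\theta$.

The Leray filtration on $H^2(S_N)$ has $H^1(X_N,j_*V)$ as its middle graded piece. The other two pieces are spanned by the classes of the zero section and of components of fibres, so their only Hodge--Tate weight is $1$. It follows from \cite{De} and \cite{Fa} that $\rho_\lambda$ is pure of weight $2$, de Rham, and crystalline for almost all $\lambda$.

\medskip

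\emph{Step 3: The Hodge--Tate weights.}

For a primitive cube root of unity $\epsilon$, put
$$
B_\epsilon(z)=\frac{z+\epsilon}{z(z-1)} .
$$
Using $1+\epsilon=-\epsilon^2$, we find
\begin{equation}\label{eigen}
B_\epsilon(gz)=-\frac{z\,((1+\epsilon)z-1)}{z-1}=\epsilon^2z^2B_\epsilon(z).
\end{equation}
For $0<b<N$, consider the rational $2$-form
$$
\Omega_{\epsilon,b}=\frac{r^b}{B_\epsilon(z)}\ \eta\wedge\frac{dt}{t}
$$
on $S_N$. By \eqref{diamond} and \eqref{eigen}, $g^*$ multiplies it by $\epsilon$, and $\xi\in\mu_N$ multiplies it by $\xi^b$.

We claim that $\Omega_{\epsilon,b}$ is holomorphic. By \eqref{inv}, the polynomials $c_4$ and $\Delta$ have no common zero. So the equation of $E_z$ remains minimal at all points of $X_N$ with $z\neq\infty$, and $\eta$ generates the relative dualizing sheaf of $S_N$ above them. Since $g$ permutes $0,1,\infty$ cyclically, we may ignore $z=\infty$. It remains to see that the differential $r^bB_\epsilon^{-1}dt/t$ on $X_N$ has no pole with $z$ finite. There are three cases to check.
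\begin{itemize}
\item At $z=-\epsilon$, the function $B_\epsilon^{-1}$ has a simple pole, and $dt$ vanishes because $t$ is ramified.
\item Above a root of $C$, the function $r$ has a simple zero and $dt/t$ has a simple pole. The order is $b-1\geq0$.
\item Above $z=0$ or $z=1$, both $r$ and $dt/t$ have simple poles, and $B_\epsilon^{-1}$ has a zero of order $N$. The order is $N-b-1\geq0$.
\end{itemize}
This proves the claim.

Thus every character of $\Lambda$ which is non-trivial on both $D$ and $\mu_N$ occurs in $H^0(S_N,\Omega^2)$. By Serre duality, every such character also occurs in $H^2(S_N,\mathcal O)$. This applies to all the Galois conjugates of $\theta$. By the $\Lambda$-equivariant Hodge--Tate decomposition (\cite{Fa}), both $0$ and $2$ occur among the weights of $H^2(S_N)^\theta$ at every embedding. By Step 2 they occur in $W^\theta$, and by Step 1 there are no others. This gives (a).

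Consequently the Tate twist $(\det\rho_\lambda)(2)$ is a de Rham character with all weights zero. It comes from a Hecke character of trivial infinity type, and so has finite order. This will give (b) once we have completed the next step.

\medskip

\emph{Step 4: The traces of Frobenius.}

Over $\mathcal O_K[1/7N\ell]$, the curve $Y_N$ is the complement of a finite \'etale divisor in a smooth proper curve, and $V$ is lisse and tamely ramified along that divisor. So its compactly supported cohomology is lisse on the base (\cite{Ka80}, section 4.7). For $v\nmid7N\ell$, the space $W$ is therefore unramified at $v$ and can be computed in the special fibre.

Let $\kappa$ be a field with $q$ elements, of characteristic prime to $7N$. If $\gamma\in D$ and $z\in Y(\overline\kappa)$ satisfy $z^q=\gamma z$, let $a(z,\gamma)\in\Z$ be the trace of the endomorphism
\begin{equation}\label{endo}
E_z\xrightarrow{\ \Fr\ }E_{z^q}=E_{\gamma z}\xrightarrow{\ \gamma^{-1}\ }E_z ,
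\end{equation}
where $\Fr$ is the $q$-power map. For $t_0\in\kappa^\times$, put
\begin{equation}\label{nk}
n_\kappa(t_0)=\frac13\sum_{\substack{(z,\gamma)\in Y(\overline\kappa)\times D\\ t(z)=t_0,\ z^q=\gamma z}}\psi(\gamma)\,a(z,\gamma)\ \in\ \Z[\omega,1/3].
\end{equation}
As $E$, $g$ and $t$ are defined over $\Z[1/7]$, this number depends only on the isomorphism class of the pair $(\kappa,t_0)$.

Suppose now that $\kappa$ is the extension of degree $e$ of the residue field of $v$. Let $[t_0]_v\in\mu_N(K)$ be the root of unity which reduces to $t_0^{(q-1)/N}$ modulo $v$. We claim that
\begin{equation}\label{trace}
\tr\rho_\lambda(\Frob_v^e)=-\sum_{t_0\in\kappa^\times}n_\kappa(t_0)\,[t_0]_v^{-1}.
\end{equation}
Indeed, the left side equals
$$
\frac1{3N}\sum_{\delta\in\Lambda}\theta(\delta)\,\tr\big((\delta^{-1}\Fr)^*\mid W\big).
$$
For $\delta=(\gamma,\xi)$, the map $\delta^{-1}\Fr$ is the Frobenius of a twisted form of the family over $\kappa$. By Grothendieck's trace formula, its trace on $W$ is minus the sum of $a(z,\gamma)$ over the points $(z,r)$ of $Y_N$ with $z^q=\gamma z$ and $r^q=\xi r$. The first condition forces $t(z)\in\kappa^\times$. The second then says that $\xi=[t(z)]_v$, for each of the $N$ choices of $r$. This proves \eqref{trace}.

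The right side of \eqref{trace} lies in $K$ and is independent of $\lambda$. Taking $e=1,2$, we see that the $\rho_\lambda$ form a compatible system, unramified outside $7N$.

Finally, $\sigma_a$ induces an isomorphism of the residue field of $v$ with that of $\sigma_av$. It leaves $n_\kappa$ unchanged and replaces $[t_0]_v$ by $[t_0]_v^a$. Hence
\begin{equation}\label{conj}
\tr\rho_\lambda(\Frob_{\sigma_av}^e)=-\sum_{t_0\in\kappa^\times}n_\kappa(t_0)\,[t_0]_v^{-a}.
\end{equation}
When $a\equiv1\pmod3$, the automorphism $\sigma_a$ fixes $\omega$, and the right side of \eqref{conj} is the image under $\sigma_a$ of that of \eqref{trace}. This proves (c), and completes the proof of Theorem \ref{C}. \qed

\section{Proof of Theorem D, Part \#1}

Let $q=13^m$ and $\kappa=\F_q$. In this section we compute $n_\kappa(t_0)$ modulo $\nu$. We work in characteristic $13$, with $\omega=3$, and we write $B$ for $B_\omega\in\F_{13}(z)$.

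Let $\Ha(z)$ be the Hasse invariant of $(E_z,\eta_z)$. Thus the dual of the $13$-power Frobenius pulls $\eta_z$ back to $\Ha(z)\,\eta_{z^{13}}$. The Hasse invariant is the reduction of the Eisenstein series of weight $12$ (\cite{Ka73}, section 2.1), which is $c_4^3-\frac{432000}{691}\Delta$. Hence $\Ha=c_4^3-5\Delta$.

Since $3\omega^2-5=-(8+3\omega)$, we have
$$
(z+\omega)^3=C(z)+(8+3\omega)\,z(z-1),
$$
and $8+3\omega=4$ in $\F_{13}$. Therefore $z^8(z-1)^8B(z)^{12}=(t+4)^4$. Combining this with \eqref{inv}, we obtain
\begin{equation}\label{hasse}
B(z)^{12}\,\Ha(z)=H(t(z)),
\end{equation}
where
$$
H(t)=(t+4)^4\big[(t^2+13t+49)(t^2+5t+1)^3-5t\big]\ \in\ \F_{13}[t].
$$

\begin{proposition}\label{fibre}
For all $t_0\in\kappa^\times$, we have $n_\kappa(t_0)\equiv H(t_0)^{(q-1)/12}\pmod\nu$.
\end{proposition}

The right side is the norm of $H(t_0)$, and so lies in $\F_{13}$.

\begin{proof}
For $\gamma\in D$ write $\gamma^*\eta=u_\gamma(z)\,\eta$. By \eqref{diamond} and \eqref{eigen}, $g^*$ multiplies $\eta/B$ by $\psi(g)^{-1}$. The same then holds for the powers of $g$, that is,
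\begin{equation}\label{cocycle}
B(\gamma z)=\psi(\gamma)\,u_\gamma(z)\,B(z).
\end{equation}

Let $(z,\gamma)$ be a pair occurring in \eqref{nk}, and let $\Phi$ be the endomorphism \eqref{endo}. Its dual is $\widehat\Phi=\Ver\circ\gamma$, where $\Ver$ is the dual of $\Fr$. Factoring $\Ver$ into $m$ isogenies of degree $13$, we get
$$
\Ver^*\eta_z=\Ha(z)^{1+13+\dots+13^{m-1}}\,\eta_{z^q}.
$$
Now $a(z,\gamma)=\Phi+\widehat\Phi$, and $\Phi^*\eta_z=0$. Hence, in $\overline\F_{13}$,
\begin{equation}\label{amod}
a(z,\gamma)=u_\gamma(z)\,\Ha(z)^{(q-1)/12}.
\end{equation}

The fibre of $t$ above $t_0$ is a single $D$-orbit, stable under $z\mapsto z^q$. For each $z$ in it, the number of $\gamma$ with $z^q=\gamma z$ is the order of the stabilizer of $z$. So the sum \eqref{nk} has exactly three terms.

\emph{Case I: $t_0\neq-4$.} Here $B(z)\neq0$, and \eqref{cocycle} gives
$$
\psi(\gamma)\,u_\gamma(z)=B(z^q)/B(z)=B(z)^{q-1}.
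$$
By \eqref{amod} and \eqref{hasse}, each of the three terms reduces to
$$
\big(B(z)^{12}\,\Ha(z)\big)^{(q-1)/12}=H(t_0)^{(q-1)/12},
$$
as required.

\emph{Case II: $t_0=-4$.} The three pairs are $(-\omega,g^i)$ for $i=0,1,2$. At this fixed point $u_{g^i}=\omega^{2i}$, by \eqref{diamond}, and $\psi(g^i)=\omega^{2i}$. By \eqref{amod}, the sum reduces to a multiple of $1+\omega^4+\omega^8=0$. As $H(-4)=0$, the proposition holds in this case too.
\end{proof}

\section{Proof of Theorem D, Part \#2}

It remains to carry out the sum over $t_0$. We check in the Appendix that
$$
H(t)=\sum_{d=0}^{12}h_d\,t^d ,
$$
with the $h_d$ of section 4. Since $H$ has degree less than $13$ and has coefficients in $\F_{13}$,
\begin{equation}\label{digits}
H(t)^{(q-1)/12}=\prod_{i=0}^{m-1}H(t^{13^i})=\sum_{b=0}^{q-1}h_{b_0}\cdots h_{b_{m-1}}\,t^b ,
\end{equation}
where $b_0,\dots,b_{m-1}$ are the digits of $b$ in base $13$.

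Now let $N=q-1$, and take for $\kappa$ the residue field of $v_0$. Then $[t_0]_{v_0}\equiv t_0\pmod\nu$. By \eqref{conj}, the trace of Frobenius at $\sigma_av_0$ is $\nu$-integral. By Proposition \ref{fibre}, it reduces to
$$
-\sum_{t_0\in\kappa^\times}H(t_0)^{(q-1)/12}\,t_0^{-a}.
$$
The sum of $t_0^{b-a}$ over $\kappa^\times$ is $-1$ if $N$ divides $b-a$, and is $0$ otherwise. As $0<a<N$ and $0\leq b\leq N$, only the term $b=a$ of \eqref{digits} contributes. The result is $h_{a_0}\cdots h_{a_{m-1}}$. The last assertion of the theorem holds because $h_d=0$ only for $d=7$. \qed

\section*{Appendix}

We record the elementary computations used above.

\medskip

\emph{The invariants.} The equation of $E_z$ has $a_1=1+z-z^2$, $a_2=a_3=z^2-z^3$ and $a_4=a_6=0$. Thus
$$
b_2=z^4-6z^3+3z^2+2z+1,\qquad b_4=z^5-2z^4+z^2,\qquad b_6=a_3^2,\qquad b_8=a_3^3 ,
$$
and the standard formulas give $\Delta=z^7(z-1)^7C(z)$ and
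$$
c_4=b_2^2-24b_4=(z^2-z+1)(z^6-11z^5+30z^4-15z^3-10z^2+5z+1).
$$
With $p=z(z-1)$, the sextic factor is $C^2+5Cp+p^2$. Multiplying the identity $(z+\omega)^3=C+(8+3\omega)p$ by its conjugate, we get $(z^2-z+1)^3=C^2+13Cp+49p^2$. Since $C=tp$, formula \eqref{inv} follows.

\medskip

\emph{The diamond operator.} One has $2P=(x_0,y_0)=(z^2(z-1),\,z^3(z-1)^2)$, and the tangent at this point has slope $z^2-1$. The substitution
$$
x=z^4x'+x_0,\qquad y=z^6y'+(z^2-1)z^4x'+y_0
$$
moves $2P$ to $(0,0)$. It gives an equation with $a_4'=a_6'=0$ and
$$
a_1'=\frac{z^2+z-1}{z^2},\qquad a_2'=a_3'=\frac{(z-1)^2}{z^3}.
$$
This is the equation of $E_{1-1/z}$, and its standard differential is $z^2\eta_z$. Moreover $t=z+gz+g^2z-8$. This proves \eqref{diamond}.

\medskip

\emph{The polynomial $H$.} Modulo $13$ we have
$$
(t^2+5t+1)^3=t^6+2t^5-t^3+2t+1,\qquad t^2+13t+49=t^2+10 .
$$
So $H$ is the product of
$$
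(t+4)^4=t^4+3t^3+5t^2+9t+9
$$
and
$$
t^8+2t^7+10t^6+6t^5+5t^3+t^2+2t+10 .
$$
Multiplying these two polynomials over $\Z$, we find that the coefficients of $1,t,\dots,t^{12}$ are
$$
90,\ 108,\ 77,\ 94,\ 66,\ 84,\ 160,\ 143,\ 95,\ 55,\ 21,\ 5,\ 1 .
$$
Their residues are the $h_d$. The only multiple of $13$ in the list is $143$, the coefficient of $t^7$.

\end{document}
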